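# Anderson localization of light at photonic band edges for arbitrary i.i.d. disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove spectral and dynamical localization near the edges of a photonic band gap for the three-dimensional Maxwell operator in an isotropic $C^{1,1}$ alloy-type medium. The single-site law can be any non-degenerate compactly supported probability measure, for example the Bernoulli law of a binary alloy. The main tool is the reduction of Maxwell's equations to a Helmholtz system without first-order terms, which Cossetti and Mandel used to prove a limiting absorption principle.

## 1. Introduction

### The result

Let $\varepsilon_0,\mu_0\in W^{2,\infty}(\mathbb R^3)$ be positive and $\mathbb Z^3$-periodic. Let $u,v\in W^{2,\infty}(\mathbb R^3)$ be nonnegative, compactly supported and not both zero. For a *configuration* $t\in[0,1]^{\mathbb Z^3}$ put

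$$U_j=\operatorname{diag}\big(u(\cdot-j)I_3,\,v(\cdot-j)I_3\big),\qquad W_t=\operatorname{diag}(\varepsilon_0I_3,\mu_0I_3)+\sum_jt_jU_j=:\operatorname{diag}(\varepsilon I_3,\mu I_3).$$

For $f=(E,H)$ let $Df=(i\operatorname{curl}H,-i\operatorname{curl}E)$, with domain $H(\operatorname{curl})^2$. Maxwell's equations read $i\partial_sf=M_tf$, where

$$M_t=W_t^{-1}D$$

is self-adjoint on $L^2(\mathbb R^3;\mathbb C^6)$ for the inner product $\langle f,W_tg\rangle$. Write $P_t(\cdot)$ for its spectral projections. The spectrum is symmetric, so we consider positive frequencies.

Let $\omega=(\omega_j)$ be i.i.d. with a law $\nu$. We assume only that
$$\{0,1\}\subset\operatorname{supp}\nu\subset[0,1].$$
Every non-degenerate compactly supported law has this form after an affine change of variable. Let
$$\widehat\Sigma=\bigcup_{0\le\tau\le1}\sigma(M_{\tau\mathbf 1})$$
be the closed set swept out by the spectra of the constant configurations.

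**Theorem 1.** *Let $(a,b)$, with $0<a<b<\infty$, be a component of $\mathbb R\setminus\widehat\Sigma$. There are $\gamma,c,\vartheta>0$ such that, with $I=[a-\gamma,a]\cup[b,b+\gamma]$, the following hold almost surely.*

1. *$a,b\in\sigma(M_\omega)$ and $(a,b)\cap\sigma(M_\omega)=\emptyset$.*
2. *The spectrum of $M_\omega$ in $I$ is pure point. The eigenvalues have finite multiplicity, and each eigenfunction satisfies $\|f\|_{L^2(B(x,1))}\le C_fe^{-c|x|}$.*
3. *For every compact $Y\subset\mathbb R^3$ and all $x$,*
$$\sup_{s\in\mathbb R}\big\|1_{B(x,1)}e^{-isM_\omega}P_\omega(I)1_Y\big\|\le C_{\omega,Y}\,e^{-|x|^\vartheta}.$$

There are two main cases.

* If $\operatorname{supp}\nu=[0,1]$, then $\sigma(M_\omega)=\widehat\Sigma$ almost surely (see §3). The theorem then covers both edges of every spectral gap with nonzero endpoints, at any disorder strength.
* For arbitrary $\nu$, every gap $(a_0,b_0)$, $0<a_0<b_0<\infty$, of the periodic crystal $M_{\mathbf0}$ contains such a component once $\|u\|_\infty+\|v\|_\infty$ is small. Indeed, at the midpoint $\lambda$ of the gap, $D-\lambda W_{\tau\mathbf 1}$ is then invertible for all $\tau\in[0,1]$.

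### Previous results and what is new

John [Jo] predicted localization of light near the band edges of a disordered photonic crystal. Figotin and Klein [FK] gave the first proof for the continuum Maxwell operator. Further results are due to Combes, Hislop and Tip [CHT], and to Klein and Koines [KK], who allow two random coefficients and prove dynamical localization. These edge theorems make two assumptions on $\nu$: it has a bounded density, and values near the ends of its support are sufficiently improbable.

Later work on classical waves includes Wegner estimates [DV] and localization [CT] for scalar divergence-form operators, and localization for discrete capacitance operators with uniform disorder [AF+].

For Schrödinger operators, both assumptions on $\nu$ have been removed. Bourgain and Kenig [BK] treated the Bernoulli law, and Germinet and Klein [GK] general laws. Seelmann and Täufer [ST] treated internal band edges without tail conditions. On the lattice, Bernoulli localization near the edge is now known in all dimensions; see [DS, LLZ].

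**Theorem 1 removes both assumptions for the Maxwell operator.** To my knowledge it is the first localization theorem for this operator in three dimensions with singular disorder, and it is new even for the uniform law. The supports of $u$ and $v$ may be arbitrarily small.

The theorem has two limitations. It needs isotropic $C^{1,1}$ media, whereas [FK, KK] allow rough coefficients. Also, if $\operatorname{supp}\nu$ is disconnected, $M_\omega$ may have further gaps inside $\widehat\Sigma$, and these are not covered. As in the earlier work, the existence of a gap is a hypothesis; see [Fi] for periodic Maxwell operators with gaps.

### Method

The Bourgain–Kenig method needs lower bounds $e^{-R^\alpha}$ for solutions at distance $R$, with $\alpha<(1+\sqrt3)/2$. For equations with first-order terms, Carleman estimates give only $\alpha=2$; see the introduction of [GK]. The usual second-order equations for $E$ and $H$ contain such terms.

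Cossetti and Mandel [CM] use the fact that $(\varepsilon^{1/2}E,\mu^{1/2}H)$ solves a Helmholtz system with only a zeroth-order perturbation. (Related reductions occur in inverse problems [CP].) They apply a scalar Carleman estimate to each component. Here this idea gives $\alpha=4/3$, up to a logarithm.

The potential of the Helmholtz system is neither Hermitian nor monotone in $t$, so the Schrödinger theorems do not apply to it. We use that system only for lower bounds. Everything else is done with the self-adjoint, monotone, first-order pencil
$$T_t(\lambda)=D-\lambda W_t .$$

We give the whole multiscale argument. Free sites, the use of Sperner's theorem, and the two reductions in §6 are ideas of [BK], developed in [GK]. The bookkeeping by frozen sites follows [DS]. The Bernoulli decomposition comes from [AGKW], and the idea of deriving the initial estimate from unique continuation comes from [ST].

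**Conventions.** Put $J=[a/2,2b]$. Constants $C,c>0$ depend only on $\varepsilon_0,\mu_0,u,v,\nu,a,b$. Norms are unweighted $L^2$ norms, and $\|f\|_X=\|1_Xf\|$. "Orthonormal" refers to the uniformly equivalent $W_t$-product. The $r$-neighbourhood of $X$ is $X^{+r}$. Fix $r_0$ with $\operatorname{supp}U_j\subset B(j,r_0)$. For real $\lambda$ and real Lipschitz $\chi$,

$$\inf_{\|f\|=1}\|T_t(\lambda)f\|\asymp\operatorname{dist}(\lambda,\sigma(M_t)),\qquad |[T_t(\lambda),\chi]f|\le|\nabla\chi||f|.\tag{1}$$

## 2. Unique continuation with exponent 4/3

In this section $t$ is arbitrary, $\lambda\in J$, and $f\in L^2_{\rm loc}$ solves $T_t(\lambda)f=0$.

**Lemma 2** ([CM])**.** *The field $g=W_t^{1/2}f$ lies in $H^2_{\rm loc}$ and satisfies $|\Delta g|\le C|g|$.*

*Proof.* Write $g=(e,h)$, $n=\sqrt{\varepsilon\mu}$, $p=\frac12\nabla\log\varepsilon$ and $q=\frac12\nabla\log\mu$. The equation implies $\operatorname{div}(\varepsilon E)=\operatorname{div}(\mu H)=0$, so
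$$\operatorname{div}e=-p\cdot e,\quad \operatorname{div}h=-q\cdot h,\quad\operatorname{curl}e=p\times e+i\lambda nh,\quad\operatorname{curl}h=q\times h-i\lambda ne .$$
In particular $g\in H^1_{\rm loc}$. Since $\operatorname{curl}p=0$,
$$\begin{aligned}-\Delta e&=\nabla(p\cdot e)+\operatorname{curl}(p\times e)+i\lambda\operatorname{curl}(nh)\\&=2(e\cdot\nabla)p-(\operatorname{div}p)e+p\times\operatorname{curl}e+p\operatorname{div}e+i\lambda\nabla n\times h+i\lambda n\operatorname{curl}h.\end{aligned}$$
The two terms $\pm(p\cdot\nabla)e$ have cancelled, and each remaining term is bounded by $C|g|$. The computation for $h$ is symmetric. ∎

**Proposition 3.** *For $R\ge C$ and $j\in\mathbb Z^3$,*
$$\|f\|^2_{B(j,R)}\le e^{CR^{4/3}\log R}\langle f,U_jf\rangle+e^{-R}\|f\|^2_{B(j,CR)}.$$

*Proof.* We use the Carleman estimate [BK, Lemma 3.15]. It provides a weight $w\asymp|x|$ on the unit ball such that
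$$\tau^3\int w^{-1-2\tau}|\varphi|^2\le C\int w^{2-2\tau}|\Delta\varphi|^2$$
for $\tau\ge C$ and $\varphi\in H^2$ compactly supported in the punctured ball. After rescaling, we have an absolute $\kappa\ge1$ and, on each ball $B_\varrho=B(0,\varrho)$, a weight with $|x|/\kappa\le w\le|x|$ and
$$\tau^{3/2}\|w^{-\tau}\varphi\|\le C\varrho^2\|w^{-\tau}\Delta\varphi\|.\tag{2}$$

There is a ball of fixed radius $2r\le1$ on which $u(\cdot-j)\ge c$ or $v(\cdot-j)\ge c$. By symmetry assume the former, and take its centre as the origin. Let $\varrho=4\kappa R$. Choose a cutoff $\chi$ supported in $\{r/4<|x|<3\kappa R+1\}$, equal to $1$ on $\{r/2\le|x|\le3\kappa R\}$, with derivatives of order at most two bounded by $C$.

Apply (2) to each component of $\chi g$, with $\tau$ a large constant times $R^{4/3}$. By Lemma 2 the term $\chi\Delta g$ is absorbed, so
$$\|w^{-\tau}\chi g\|\le\|w^{-\tau}[\Delta,\chi]g\|.$$
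We have $w\le R$ on $B_R$, while $w\ge r/(4\kappa)$ on the inner transition shell and $w\ge3R$ on the outer one. Interior gradient estimates for $g$ now give
$$\|f\|_{B_R}\le C(4\kappa R/r)^\tau\|f\|_{B_r}+C3^{-\tau}\|f\|_{B_{4\kappa R}}.$$

For a cutoff $\zeta$ supported in $B_{2r}$ and equal to $1$ on $B_r$,
$$i\lambda\int\zeta^2\mu|H|^2=\int E\cdot\big(\zeta^2\operatorname{curl}\overline H+2\zeta\nabla\zeta\times\overline H\big).$$
Since $|\operatorname{curl}H|\le C|E|$, this yields $\|f\|_{B_r}^2\le C\|E\|_{B_{2r}}^2\le C\langle f,U_jf\rangle$. Replacing $R$ by $2R$ lets us move the centre back to $j$. ∎

## 3. Spectral preliminaries

**Lemma 4.** *If $(f_n)$ is orthonormal in $\operatorname{Ran}P_t(J)$, then $\sum_n|f_n(x)|^2\le C$. In particular, at most $C|X|$ of the $f_n$ satisfy $\|f_n\|_X\ge\frac12\|f_n\|$.*

*Proof.* A field $f\in\operatorname{Ran}P_t(J)$ lies in $\operatorname{Ran}M_t$, so $\operatorname{div}(\varepsilon E)=\operatorname{div}(\mu H)=0$. Also $Df=W_tM_tf$. Hence $\|f\|_{H^1}\le C\|f\|$. The same bound applies to $M_tf$, so the curls and divergences of $E,H$ are bounded in $H^1$ by $C\|f\|$. Thus $\|f\|_\infty\le C\|f\|_{H^2}\le C\|f\|$. Apply Bessel's inequality to evaluation at $x$. ∎

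Along a segment $t(\tau)$ of configurations, $W_t^{-1/2}DW_t^{-1/2}$ is a self-adjoint analytic family with fixed domain. Isolated eigenvalues of finite multiplicity therefore split into analytic branches with analytic eigenfunctions [Ka, Ch. VII]. Differentiating $Df=\lambda W_tf$ gives
$$\lambda'=-\lambda\,\frac{\sum_jt_j'\langle f,U_jf\rangle}{\langle f,W_tf\rangle}.\tag{3}$$
The same holds for the nonzero Bloch eigenvalues of periodic configurations. At fixed quasimomentum these are discrete, by the $H^1$ bound above.

It suffices to treat each edge separately, so fix $\lambda_0\in\{a,b\}$. Call a site $j$ *favourable* if $t_j\ge\frac12$ in the case $\lambda_0=a$, and if $t_j\le\frac12$ in the case $\lambda_0=b$.

**Lemma 5.**

(a) *For all $t$, $\sigma(M_t)\cap(0,\infty)\subset\widehat\Sigma$. Moreover $a\in\sigma(M_{\mathbf0})$ and $b\in\sigma(M_{\mathbf1})$.*

(b) *Suppose $t$ is periodic, $\ell\ge C$, and every ball of radius $\ell$ contains a favourable site. Then $\operatorname{dist}(\lambda_0,\sigma(M_t))\ge e^{-C\ell^{4/3}\log\ell}$.*

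*Proof.* (a) Let $0<\lambda\notin\widehat\Sigma$. Put $V=\lambda\sum_jU_j$ and $\mathcal K=V^{1/2}T_{\mathbf0}(\lambda)^{-1}V^{1/2}$. We can write $T_t(\lambda)=T_{\mathbf0}(\lambda)-V^{1/2}\beta^2V^{1/2}$ with a diagonal multiplier $0\le\beta\le1$. This operator is invertible exactly when $1\notin\sigma(\beta\mathcal K\beta)$. The constant configurations show that $\max\sigma(\mathcal K)<1$. Hence $\max\sigma(\beta\mathcal K\beta)<1$ for every $t$.

Now let $t$ be periodic, and follow a Bloch eigenvalue in $[a/2,a]$ along $t(\tau)=(1-\tau)t$, $0\le\tau\le1$. By (3) it is nondecreasing, and it cannot enter $(a,b)$. So it stays in $[a/2,a]$ along the whole segment. Applying this to a constant configuration whose spectrum contains $a$ gives $a\in\sigma(M_{\mathbf0})$. For $b$, use $[b,2b]$ and $t(\tau)=t+\tau(\mathbf1-t)$.

(b) Along the same segments, apply Proposition 3 with $R=\ell$ to the Bloch eigenfunction, and sum over the favourable sites of $t$ in a period cell. The balls $B(j,\ell)$ cover space, and the balls $B(j,C\ell)$ have overlap at most $C\ell^3$. So the last term is absorbed. Since $|t_j'|\ge\frac12$ at favourable sites, (3) gives $|\lambda'|\ge e^{-C\ell^{4/3}\log\ell}$. The eigenvalue moves towards $\lambda_0$ and never passes it, which proves the claim. ∎

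Almost surely, for each $\tau\in\operatorname{supp}\nu$, there are arbitrarily large cubes on which $\omega$ is arbitrarily close to $\tau$. Translating Weyl sequences gives $\sigma(M_{\tau\mathbf1})\subset\sigma(M_\omega)$. Together with Lemma 5(a), this proves part 1 of Theorem 1. It also shows that $\sigma(M_\omega)=\widehat\Sigma$ when $\operatorname{supp}\nu=[0,1]$.

By Lemma 5(b), there is $c_0>0$ such that
$$\|T_{\frac12\mathbf1}(\lambda)f\|\ge c_0\|f\|\qquad\text{for }\lambda\in J_0:=[\lambda_0-c_0,\lambda_0+c_0]\subset J.\tag{4}$$
We use this medium in place of boundary conditions. For $\Gamma\subset\mathbb R^3$, let $t^\Gamma$ equal $t$ at sites in $\Gamma$ and $\frac12$ elsewhere. Then
$$\operatorname{rank}P_{t^\Gamma}(J_0)\le Cr^3\qquad\text{if }\Gamma\subset[-r,r]^3,\ r\ge1.\tag{5}$$
To see this, take $0\le\chi\le1$ vanishing on $\Gamma^{+r_0}$, equal to $1$ outside $\Gamma^{+C}$, with $|\nabla\chi|\le c_0/4$. By (1) and (4),
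$$c_0\|\chi f\|\le\|T_{t^\Gamma}(\lambda)f\|+\tfrac14c_0\|f\|.$$
So $\|f\|_{\Gamma^{+C}}\ge\frac12\|f\|$ on the spectral subspace of any subinterval of $J_0$ of small fixed length. Lemma 4 gives (5).

## 4. Deterministic multiscale estimates

Call a set $A$ *$(m,\delta)$-coercive* for $T=T_t(\lambda)$ if
$$\|e^\phi Tf\|\ge\delta\|e^\phi f\|$$
for all real $m$-Lipschitz $\phi$ and all compactly supported $f\in\operatorname{Dom}D$ vanishing outside $A$.

This property depends only on $t$ in $A^{+r_0}$. Changing $\lambda$ by $s$ lowers $\delta$ by at most $C|s|$. By (1), $(0,\delta)$-coercivity implies $(m,\delta-m)$-coercivity.

Let $L_0$ be a large power of $2$, and let $L_{k+1}$ be the least power of $2$ with $L_{k+1}\ge L_k^{1.35}$. Put
$$\delta_k=e^{-L_k^{0.995}},\qquad\eta_k=e^{-L_k^{1.335}},\qquad R_k=L_k^{1.34},$$
$$m_0=L_0^{-0.001},\qquad m_{k+1}=m_k-L_k^{-0.004},\qquad m=m_0/2.$$
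Comparisons between these quantities hold for all $k$ once $L_0$ is large, which we always assume. In particular
$$\tfrac12L_k^{-0.001}\le m\le m_k\le\min(1,c_0/2).$$

A *$k$-cube* is a set $Q=L_k(z+[0,1)^3)$ with index $z\in\mathbb Z^3$. Write $NQ$ for the concentric cube with $N$ times the side. Call $Q$ *regular* for $T$ if $3Q$ is $(m_k,\delta_k/2)$-coercive. Below, $K$ is an absolute constant fixed in Lemma 8.

**Lemma 6.**

(a) *If $f\in L^2$, $Tf=0$, and $G$ is a union of regular $k$-cubes, then $\|f\|_G\le\delta_k^4\|f\|$.*

(b) *If $f\in L^2_{\rm loc}$, $Tf=0$, $X$ is bounded, and all $k$-cubes at distance less than $r$ from $X$ are regular, then $\|f\|_X\le e^{-mr}\|f\|_{X^{+(r+4L_k)}}$.*

(c) *If $A$ is $(0,\eta_k^2)$-coercive and all but at most $K$ of the $k$-cubes meeting $A$ are regular, then $A$ is $(m_{k+1},\delta_{k+1})$-coercive.*

*Proof.* Let $Q$ be regular and let $\phi$ be $m_{k+1}$-Lipschitz. Put $d=\operatorname{dist}(\cdot,Q)$. Apply coercivity with the weight $\phi-L_k^{-0.004}d$ to $\chi f$, where $\chi=\min\{1,(L_k-1-d)_+\}$. This gives
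$$\|e^\phi f\|_Q\le2\delta_k^{-1}\Big(\|e^\phi Tf\|_{3Q}+e^{-L_k^{-0.004}(L_k-2)}\|e^\phi f\|_{3Q}\Big).$$
Sum the squares over regular cubes with union $G$, and let $G'$ be the union of their triples. We obtain
$$\|e^\phi f\|_G\le C\delta_k^{-1}\|e^\phi Tf\|_{G'}+\delta_k^4\|e^\phi f\|_{G'}.\tag{6}$$

Part (a) is the case $\phi=0$. For (b), take $\phi=m(r-\operatorname{dist}(\cdot,X))_+$ and let $G$ consist of the cubes at distance less than $r$ from $X$. Since $\phi=0$ outside $G$, (6) gives $\|e^\phi f\|_G\le\|f\|_{G'}$.

For (c), let $Y$ be the union of the exceptional cubes. If $Y$ is empty, (6) suffices. Otherwise put $R=R_k$ and $d=\operatorname{dist}(\cdot,Y)$, and let $f,\phi$ be as in the definition of $(m_{k+1},\delta_{k+1})$-coercivity.

We first flatten $\phi$ near $Y$. The set $Z=\phi(Y^{+2R})$ is a union of at most $K$ intervals of length at most $5R$. Define
$$\tilde\phi(x)=\int_0^{\phi(x)}1_{\mathbb R\setminus Z}(s)\,ds.$$
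Then $\tilde\phi$ is $m_{k+1}$-Lipschitz, it is locally constant on $\{d<2R\}$, and $|\tilde\phi-\phi|\le5KR$.

Put $g=e^{\tilde\phi}f$, $F=\|e^{\tilde\phi}Tf\|$ and $\psi=m(R-|d-R|)_+$. Cut $g$ off between $d=R$ and $d=R+1$. The $(0,\eta_k^2)$-coercivity gives
$$\eta_k^2\|g\|_Y\le F+\|g\|_{\{R\le d\le R+1\}}\le F+e^{-m(R-1)}\|e^\psi g\|.$$
The function $\tilde\phi+\psi$ is $m_{k+1}$-Lipschitz, because almost everywhere one of the two gradients vanishes. Also $\psi=0$ on $Y$. So (6) gives
$$\|e^\psi g\|\le C\delta_k^{-1}e^RF+\delta_k^4\|e^\psi g\|+\|g\|_Y.$$
Since $mR\ge\frac12L_k^{1.339}$, the factor $\eta_k^{-2}e^{-m(R-1)}$ is small. Absorbing, we get $\|g\|\le e^{2R}F$. Hence $\|e^\phi f\|\le e^{(10K+2)R}\|e^\phi Tf\|$. Finally, $(10K+2)R\le L_k^{1.343}\le L_{k+1}^{0.995}$. ∎

## 5. Multiscale analysis at a fixed frequency

Fix $\lambda\in I_0=[\lambda_0-m_0,\lambda_0+m_0]$. We define random sets of *frozen* sites recursively, starting from $F_0=(2\mathbb Z)^3$. Given $F_k$, let
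$$\mathcal C_k=\{t^\Gamma:\ t=\omega\text{ on }F_k,\ \ \Gamma\text{ a union of $k$-cubes}\}.$$
Call a $k$-cube $Q$ *good* if $3Q$ is $(m_k,\delta_k)$-coercive for $T_t(\lambda)$ for every $t\in\mathcal C_k$, and *bad* otherwise. Obtain $F_{k+1}$ by adding to $F_k$ all sites within distance $R_k$ of a bad $k$-cube.

Then $\omega\in\mathcal C_{k+1}\subset\mathcal C_k$. Coercivity is a closed condition, so these objects are Borel in $(\omega,\lambda)$. We use the following properties.

* **(P1)** Whether $Q$ is good depends only on $\omega$ in $5Q$. Whether $j\in F_{k+1}$ depends only on $\omega$ within distance $2R_k$ of $j$.
* **(P2)** Changing $\omega$ outside $F_k(\omega)$ changes neither $F_i$ nor the set of good $i$-cubes, for $i\le k$.
* **(P3)** If $t\in\mathcal C_k$, $|\lambda'-\lambda|\le\delta_k^2$ and $i\le k$, then good $i$-cubes are regular for $T_t(\lambda')$.
* **(P4)** Any $i$-cube at distance at least $2L_i$ from $\Gamma$ is regular for $T_{t^\Gamma}(\lambda')$, for all $t$ and all $\lambda'\in J_0$.

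The first two follow by induction on $k$; for (P1) use $r_0+2R_k<L_{k+1}$. Property (P3) follows from the stability of coercivity in $\lambda$, and (P4) follows from (4).

**Proposition 7.** *If $L_0$ is large, then for all $\lambda\in I_0$, all $k$ and all $k$-cubes $Q$,*
$$\mathbb P(Q\text{ is bad})\le L_k^{-1.1}.\tag{7}$$

For $k\ge30$, let $Z_k=Z_k(\lambda)$ be the set of points lying in a bad $i$-cube for every $k-30\le i\le k$. Call a union $A$ of $k$-cubes *$k$-sparse* if it contains at most $K$ bad $k$-cubes and $|A\cap Z_k|\le L_k^{0.001}$.

**Lemma 8.** *For a suitable absolute constant $K$ the following holds. Let $k\ge30$ and assume (7) up to scale $k$. Then any union $A$ of at most $L_k^{1.06}$ $k$-cubes is $k$-sparse with probability at least $1-L_k^{-10}$.*

*Proof.* Take $K=125K'$. Consider a family of at most $L_i^{1.06}$ $i$-cubes, where $k-30\le i\le k$. If more than $K$ are bad, then $K'$ bad ones have indices congruent modulo $5$. Such cubes are independent by (P1). So this event has probability at most $L_i^{-0.04K'}$, which is at most $L_k^{-20}$ for a large absolute $K'$.

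Apply this to $A$, and to the $i$-cubes in each $(i+1)$-cube of $A$, for $k-30\le i<k$. There are at most $L_k^5$ such families. If none has more than $K$ bad cubes, then
$$|A\cap Z_k|\le K^{31}L_{k-30}^3\le L_k^{0.001},$$
because $1.35^{30}>8000$. ∎

*Proof of Proposition 7.*

**Initial scales.** Let $k\le30$. Split $5Q$ into cubes of side $\ell$, where $\ell\asymp\sqrt{\log L_0}$ is a power of $2$. Except with probability $CL_k^3e^{-c\ell^3}\le L_k^{-1.1}$, each of them contains a site of $F_0$ that is favourable for $\omega$. That site is then favourable for every $t\in\mathcal C_k$.

Extend $t|_{5Q}$ periodically. By Lemma 5(b), the spectrum of the extension has distance at least
$$\exp\big(-C(\log L_0)^{2/3}\log\log L_0\big)\gg m_0$$
from $\lambda_0$. Thus $3Q$ is $(0,2m_0)$-coercive for $T_t(\lambda)$, hence $(m_0,m_0)$-coercive. So $Q$ is good.

Now assume (7) up to a scale $k\ge30$. Let $\widehat Q$ be a $(k+1)$-cube and put $A=7\widehat Q$.

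**Step 1: many sites are not frozen.** Let $\mathcal G$ be the event that $A$ is $k$-sparse and every $k$-cube in $A$ has at least $L_k^3/2$ sites outside $F_k$. We claim that $\mathbb P(\mathcal G^c)\le2L_k^{-10}$. For each site $j$,
$$\mathbb P(j\in F_k\setminus F_0)\le C\sum_{i<k}(R_i/L_i)^3L_i^{-1.1}=C\sum_{i<k}L_i^{-0.08}\le\tfrac18 .$$
Split the sites of a $k$-cube into residue classes modulo a power of $2$ in $[L_k^{0.995},2L_k^{0.995})$. This modulus exceeds $4R_{k-1}$, so within a class the events $\{j\in F_k\setminus F_0\}$ are independent. By Hoeffding's inequality, more than a quarter of them occur with probability at most $\exp(-cL_k^{0.015})$. Since $F_0$ has density $\frac18$, a union bound and Lemma 8 prove the claim.

**Step 2: a Wegner estimate.** Fix a union $\Gamma\subset5\widehat Q$ of $(k+1)$-cubes. We show that
$$\mathbb P\big(\mathcal G\cap\{\operatorname{dist}(\lambda,\sigma(M_{\omega^\Gamma}))\le\eta_k\}\big)\le CL_k^{-1.499}.\tag{8}$$

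By (P2), for each fixed $F$ the event $\{F_k\cap\Gamma=F\}$ does not depend on the variables in $\Gamma\setminus F$. Condition on this event and on all the other variables. The variables in $\Gamma\setminus F$ remain i.i.d. with law $\nu$. The bad cubes up to scale $k$ and the event $\mathcal G$ are now determined. Assume that $\mathcal G$ holds.

Let $Q_1,\dots,Q_q$, with $q\le K$, be the bad $k$-cubes at distance less than $2L_k$ from $\Gamma$. Let $Y$ be their union. Suppose $t=\omega$ on $F_k$, and $f$ is an eigenfunction of $M_{t^\Gamma}$ with eigenvalue in the *window* $[\lambda-\delta_k^2,\lambda+\delta_k^2]$. By (P3), (P4) and Lemma 6(a), applied at the scales $k-30,\dots,k$,
$$\|f\|_{\mathbb R^3\setminus Y}\le\delta_k^4\|f\|,\qquad\|f\|_{A\cap Z_k}\ge\tfrac12\|f\|.\tag{9}$$
By (5) and Lemma 4, the spectrum in the window consists of at most $CL_k^{0.001}$ eigenvalues, counted with multiplicity. If $q=0$ there are none, so assume $q\ge1$.

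Choose distinct $k$-cubes $Q_1',\dots,Q_q'\subset\Gamma$ with
$$\operatorname{dist}(Q_i',Q_i)\le CL_k,\qquad\operatorname{dist}(Q_i',Y)\ge L_k.$$
This is possible because each $Q_i$ is within $2L_k$ of a $(k+1)$-cube of $\Gamma$, and at most $28K$ cubes are excluded at each choice. Form $N=L_k^3/2$ disjoint $q$-tuples of sites outside $F_k$, each with one site in every $Q_i'$. Let $S$ be the set of these sites. Condition also on $\omega$ outside $S$. For $x\in[0,1]^S$, let $M(x)$ be $M_{\omega^\Gamma}$ with $\omega|_S$ replaced by $x$.

By the eigenvalue count, there is $s\in[\delta_k^2/4,\delta_k^2/2]$ such that both points $\lambda\pm s$ have distance at least $\delta_k^3$ from $\sigma(M(0))$. The $U_j$ with $j\in S$ are supported outside $Y$. So by (9) and (1), every eigenvalue of $M(x)$ in the window is within $C\delta_k^4$ of $\sigma(M(0))$. Hence $\lambda\pm s\notin\sigma(M(x))$ for all $x$. The number of eigenvalues
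$$\lambda_1(x)\le\dots\le\lambda_r(x)$$
in $(\lambda-s,\lambda+s)$ is therefore independent of $x$, and $r\le CL_k^{0.001}$.

By (9), each corresponding eigenfunction has $\|f\|^2_{Q_i}\ge\|f\|^2/(2K)$ for some $i$. Proposition 3, with $R=CL_k$, then gives for every tuple $\pi$
$$\sum_{j\in\pi}\langle f,U_jf\rangle\ge e^{-CL_k^{4/3}\log L_k}\|f\|^2.$$
Integrate (3) and use $4/3<1.335$. For every $l$ we obtain
$$\lambda_l(x')<\lambda_l(x)-2\eta_k\quad\text{if }x'\ge x\text{ and }x'_j\ge x_j+\tfrac13\text{ at all sites of some tuple}.\tag{10}$$

Put $\theta=\min\{\nu[0,\frac13],\nu[\frac23,1]\}^K>0$. The law of a tuple can be written as
$$\nu^{\otimes q}=\theta\nu_-+\theta\nu_++(1-2\theta)\nu',$$
with probability measures $\nu_-$ on $[0,\frac13]^q$, $\nu_+$ on $[\frac23,1]^q$, and $\nu'$ on $[0,1]^q$. Accordingly, declare each tuple *active* with probability $2\theta$. For an active tuple, draw one sample from each of $\nu_\pm$ and choose between them by a fair coin. Except with probability $e^{-cN}$, there are $n\ge\theta N$ active tuples.

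Condition on everything but the coins. By (10), for each $l$ the outcomes with $|\lambda_l-\lambda|\le\eta_k$ form an antichain in $\{0,1\}^n$. By Sperner's theorem their probability is at most $2^{-n}\binom n{\lfloor n/2\rfloor}\le n^{-1/2}\le CL_k^{-3/2}$. Summing over $l\le r$ proves (8).

**Step 3: the sites outside $F_{k+1}$.** Suppose that $\mathcal G$ holds, and that $\operatorname{dist}(\lambda,\sigma(M_{\omega^\Gamma}))>\eta_k$ for all $2^{125}$ choices of $\Gamma$. This fails with probability at most
$$CL_k^{-1.499}\le L_{k+1}^{-1.1},$$
since $1.35\cdot1.1=1.485$. It remains to show that $\widehat Q$ is then good.

Let $t=\omega$ on $F_{k+1}$. Suppose $M_{t^\Gamma}$ has an eigenfunction $f$ with eigenvalue $\lambda'$ satisfying $|\lambda'-\lambda|\le\eta_k/2$. All $k$-cubes outside $Y$ are regular for $T_{t^\Gamma}(\lambda')$. The support of $W_{t^\Gamma}-W_{\omega^\Gamma}$ has distance at least $R_k-r_0$ from $Y$. So Lemma 6(b) gives
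$$\|T_{\omega^\Gamma}(\lambda')f\|\le Ce^{-m(R_k-r_0)}\|f\|\ll\eta_k\|f\|.$$
By (1), this contradicts our assumption.

Hence $\mathbb R^3$ is $(0,\eta_k^2)$-coercive for $T_{t^\Gamma}(\lambda)$. By Lemma 6(c), $3\widehat Q$ is $(m_{k+1},\delta_{k+1})$-coercive. Every element of $\mathcal C_{k+1}$ agrees on $5\widehat Q$ with such a $t^\Gamma$, so $\widehat Q$ is good. ∎

## 6. From a fixed frequency to localization

Now fix $L_0$, and put
$$I_1=[\lambda_0-\tfrac12m_0,\lambda_0+\tfrac12m_0],\qquad\Lambda(r)=[-r,r)^3,\qquad\rho_k=10^6L_k.$$
Let $\mathcal E(r)=\sigma(M_{\omega^{\Lambda(r)}})\cap I_0$. This set depends only on $\omega$ in $\Lambda(r)$, and by (5) it has at most $Cr^3$ elements.

A *wave* is a pair $(\lambda,f)$ with $\lambda\in I_1$, $T_\omega(\lambda)f=0$ and $\|\langle x\rangle^{-2}f\|=1$. Call it *$k$-visible* if $\|f\|_{\Lambda(L_k)}\ge\delta_k$. A $k$-visible wave is $(k+1)$-visible, and every wave is $k$-visible for some $k$.

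**Lemma 9.** *Almost surely, for all large $k$, every $k$-visible wave satisfies $\operatorname{dist}(\lambda,\mathcal E(\rho_{k+3}))\le\delta_{k+3}^3$.*

*Proof.* We first prove a one-step statement. Let $i$ be large, let $r\ge0$ be a multiple of $L_{i+1}$, and suppose
$$r+(N+5)L_{i+1}\le r'\le L_i^3.$$
Let $\mathcal S\subset I_0$ have at most $s$ elements and depend only on $\omega$ in $\Lambda(r)$. We claim that, except with probability $sL_i^{9-N/3000}$, every $i$-visible wave satisfies
$$\operatorname{dist}(\lambda,\mathcal S)\le\delta_i^3\ \Longrightarrow\ \operatorname{dist}(\lambda,\mathcal E(r'))\le\delta_{i+1}^3.\tag{11}$$

Condition on $\omega$ in $\Lambda(r)$ and fix $\lambda'\in\mathcal S$. Put $X_0=\Lambda(r+2L_{i+1})$. Call an $(i+1)$-cube $Q$ outside $X_0$ *dirty* if $3Q$ contains an $i$-cube that is bad at $\lambda'$. This event depends only on $\omega$ in $5Q$, which is disjoint from $\Lambda(r)$. Its probability is at most $CL_i^{-0.05}$.

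Consider paths of $N$ distinct cubes outside $X_0$ in which the first touches $X_0$ and consecutive cubes touch. There are at most $L_i^9\,26^N$ such paths. Each contains at least $N/125$ cubes with indices congruent modulo $5$. So the probability that some path is entirely dirty is at most
$$L_i^9\,26^N(CL_i^{-0.05})^{N/125}\le L_i^{9-N/3000}.$$
Exclude this event for every $\lambda'\in\mathcal S$.

Let $(\lambda,f)$ be $i$-visible, with $|\lambda-\lambda'|\le\delta_i^3$. Let $X$ be the union of $X_0$ and all cubes joined to it by dirty paths. Then $X\subset\Lambda(r+(N+1)L_{i+1})$, and no cube outside $X$ that touches $X$ is dirty. Put $\chi=(1-\operatorname{dist}(\cdot,X))_+$. By (P3) and Lemma 6(b),
$$\|T_{\omega^{\Lambda(r')}}(\lambda)(\chi f)\|\le\||\nabla\chi|f\|\le e^{-mL_{i+1}}\|f\|_{\Lambda(r')}\le CL_i^6e^{-mL_{i+1}}.$$
Since $\|\chi f\|\ge\delta_i$, (11) follows from (1).

Apply the claim three times, with the following parameters.

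| $i$ | $r$ | $\mathcal S$ | $N$ | $r'$ |
|---|---|---|---|---|
| $k$ | $0$ | a fixed $\delta_k^3$-net of $I_1$ | $L_k$ | $L_{k+3}$ |
| $k+1$ | $L_{k+3}$ | $\mathcal E(r)$ | $10^5$ | $2L_{k+3}$ |
| $k+2$ | $2L_{k+3}$ | $\mathcal E(r)$ | $10^5$ | $\rho_{k+3}$ |

The first row is admissible because $2.35<1.35^3<3$. There we can take $s\le\delta_k^{-3}$, and in the other rows $s\le CL_i^9$. All failure probabilities are summable in $k$, so the Borel–Cantelli lemma applies. ∎

The set $\mathcal E(\rho_k)$ is still too large for a union bound with (7). The next proof reduces it further.

**Lemma 10.** *Almost surely, for all large $k$, the following holds. If $(\lambda,f)$ is a $(k-33)$-visible wave, then every $k$-cube in $\Lambda(8\rho_{k+1})\setminus\Lambda(2\rho_k)$ is regular for $T_\omega(\lambda)$.*

*Proof.* Let $A_h=\Lambda(2\rho_{h+1})\setminus\Lambda(2\rho_h)$. By (P1), its $h$-sparseness at a given frequency is independent of $\omega$ in $\Lambda(\rho_h)$. Lemma 8, (5) and Borel–Cantelli show that almost surely, for all large $h$,
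$$A_h\text{ is $h$-sparse at every frequency in }\mathcal E(\rho_h).\tag{12}$$

For a given large $k$, put $\mathcal S_{k-30}=\mathcal E(\rho_{k-30})$ and
$$\mathcal S_{i+1}=\{\lambda'\in\mathcal E(\rho_{i+1}):\operatorname{dist}(\lambda',\mathcal S_i)\le2\delta_i^3\},\qquad k-30\le i<k.$$
The set $\mathcal S_k$ depends only on $\omega$ in $\Lambda(\rho_k)$. By Lemma 9, the frequency $\lambda$ of a $(k-33)$-visible wave is within $\delta_i^3$ of a point of $\mathcal E(\rho_i)$, for each $k-30\le i\le k$. By induction on $i$, these points lie in $\mathcal S_i$. So
$$\operatorname{dist}(\lambda,\mathcal S_k)\le\delta_k^3.\tag{13}$$

We now bound $\#\mathcal S_k$. Fix $i<k$ and $\lambda_i\in\mathcal S_i$. Choose predecessors $\lambda_h\in\mathcal S_h$, for $k-30\le h<i$, with $|\lambda_{h+1}-\lambda_h|\le2\delta_h^3$. Let $g$ be an eigenfunction of $M_{\omega^{\Lambda(\rho_{i+1})}}$ with eigenvalue within $2\delta_i^3$ of $\lambda_i$.

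For each $k-30\le h\le i$, this eigenvalue is within $\delta_h^2$ of $\lambda_h$. Also, the configuration belongs to the class $\mathcal C_h$ defined at $\lambda_h$. By (P3), (P4) and Lemma 6(a),
$$\|g\|_{\mathbb R^3\setminus Z_h(\lambda_h)}\le31\,\delta_{h-30}^4\|g\|,\qquad\|g\|_{\mathbb R^3\setminus\Lambda(2\rho_{i+1})}\le\delta_i^4\|g\|.$$
So $g$ has at least half its norm on
$$\Lambda(2\rho_{k-30})\cup\bigcup_{h=k-30}^i\big(A_h\cap Z_h(\lambda_h)\big).$$
By (12), this set has volume at most $CL_k^{0.001}$. Lemma 4 now gives $\#\mathcal S_{i+1}\le CL_k^{0.001}\,\#\mathcal S_i$. Since also $\#\mathcal S_{k-30}\le CL_k^{0.001}$, we have almost surely, for large $k$,
$$\#\mathcal S_k\le(CL_k^{0.001})^{31}\le L_k^{0.04}.$$

The annulus in the statement contains at most $CL_k^{1.05}$ $k$-cubes, whose goodness is independent of $\omega$ in $\Lambda(\rho_k)$. Consider the event that $\#\mathcal S_k\le L_k^{0.04}$ and one of these cubes is bad at some frequency in $\mathcal S_k$. By (7), its probability is at most
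$$CL_k^{0.04+1.05-1.1}=CL_k^{-0.01}.$$
This is summable. Borel–Cantelli, (13) and (P3) finish the proof. ∎

*Proof of Theorem 1, parts 2 and 3.* Fix $\omega$ as in Lemma 10. Let $k$ be large, depending only on $\omega$, and let $(\lambda,f)$ be $k$-visible. Given $x$ with $|x|_\infty\ge4\rho_{k+33}$, choose $i\ge k+33$ with $4\rho_i\le|x|_\infty<4\rho_{i+1}$. By Lemma 10, all $i$-cubes at distance less than $|x|_\infty/4$ from $B(x,1)$ are regular. So Lemma 6(b) shows that every wave $(\lambda,g)$ of this frequency satisfies
$$\|g\|_{B(x,1)}\le C|x|^2e^{-m|x|_\infty/4}\le e^{-m|x|/8}\qquad\text{for }|x|_\infty\ge4\rho_{k+33}.\tag{14}$$
Thus every wave is an exponentially decaying eigenfunction. By (14), all eigenfunctions with a given eigenvalue have half their norm in one fixed ball. By Lemma 4, the multiplicity is finite.

Lemma 4 also shows that $\langle x\rangle^{-2}P_\omega(I_1)$ is Hilbert–Schmidt, so the standard generalized eigenfunction expansion applies (see [KKS]). Namely, the trace-class-valued measure $\langle x\rangle^{-2}P_\omega(d\lambda)\langle x\rangle^{-2}$ on $I_1$ has a density $\Phi(\lambda)\ne0$ with respect to its trace. For almost every $\lambda$, the elements of $\langle x\rangle^2\operatorname{Ran}\Phi(\lambda)$ solve $T_\omega(\lambda)f=0$. The spectral measure in $I_1$ is therefore carried by frequencies of waves. These are eigenvalues, which proves part 2.

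Let $(f_n)$ be an orthonormal eigenbasis of $\operatorname{Ran}P_\omega(I_1)$, and put $w_n=\|\langle x\rangle^{-2}f_n\|$. By Lemma 4, $\sum_nw_n^2\le C$. Let $Y$ be compact and $|x|$ large. Choose $k$ with $4\rho_{k+33}\le|x|_\infty<4\rho_{k+34}$. Then $Y\subset\Lambda(L_k)$ and $L_k\ge|x|^c$.

If $f_n/w_n$ is $k$-visible, we use (14). Otherwise $\|f_n\|_Y\le\delta_kw_n$. In both cases
$$\|f_n\|_Y\|f_n\|_{B(x,1)}\le C_Y\big(e^{-m|x|/8}+|x|^2\delta_k\big)w_n^2.$$
Summing over $n$ bounds $\|1_{B(x,1)}e^{-isM_\omega}P_\omega(I_1)1_Y\|$ by $C_{\omega,Y}e^{-|x|^\vartheta}$, uniformly in $s$. Applying the argument at both edges completes the proof. ∎
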